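\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prm}{\mathrm{pm}}
\newcommand{\mm}{\mathrm{mm}}

\begin{document}

\title{Matchings in graphs with few vertex orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A theorem of P. Csikv\'ari says that the perfect matching entropy converges along Benjamini--Schramm convergent sequences of vertex-transitive bipartite graphs. We prove that a bound on the number of vertex orbits is enough. The graphs need not be bipartite or regular, and if we count maximum matchings, then they need not have a perfect matching. The statement fails if the number of orbits tends to infinity, however slowly.

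The proof rests on an estimate of the zeros of the matching polynomial. If $G$ has $k$ vertex orbits and degrees at most $d$, and its matching generating function is $\prod_j(1+\gamma_jt)$ with $0<\gamma_1\leq\gamma_2\leq\dots$, then
$$\gamma_j\geq \left(\frac{j}{12d\cdot v(G)}\right)^{11^{k+1}}.$$
The exponent has to be exponential in $k$.

We also remove vertex-transitivity from Csikv\'ari's improvement of Schrijver's theorem. For $d\geq 3$, each cycle of length $\ell$ in an edge-disjoint family increases Schrijver's lower bound for a $d$--regular bipartite graph by a factor $\exp\left(\frac1{14}(d-1)^{-\ell}\right)$. A fractional version determines the smallest possible gain for vertex-transitive graphs with an $\ell$-cycle, $\ell\geq 10$, up to an absolute constant in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{csi} P. Csikv\'ari studied two questions about vertex-transitive bipartite graphs. The first asks how much a short cycle increases the number of matchings. The second asks whether the number of perfect matchings is determined, up to a subexponential factor, by the local structure of the graph. We strengthen both of his answers, and we discuss them in this order. Our main result is Theorem~\ref{convergence}.

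Graphs are simple. We write $v(G)$, $\prm(G)$ and $\mm(G)$ for the number of vertices, perfect matchings and maximum size matchings of $G$. The remaining notation is collected in Section~\ref{prelim}.

\subsection{Short cycles and the number of matchings.}
Let $G$ be a $d$--regular bipartite graph on $2n$ vertices. A. Schrijver \cite{sch} proved that
$$\prm(G)\geq \left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^n,$$
and L. Gurvits \cite{gur} extended this to matchings covering a fraction $p$ of the vertices. In terms of the entropy function $\lambda_G(p)$, his theorem reads
$$\lambda_G(p)\geq \G_d(p)=\frac{1}{2}\left(p\ln \frac{d}{p}+(d-p)\ln \left(1-\frac{p}{d}\right)-2(1-p)\ln (1-p)\right).$$
The case $p=1$ is Schrijver's bound. Other proofs were given by Csikv\'ari \cite{lmc} and M. Lelarge \cite{lel}. Under a symmetry assumption, short cycles are known to force a gap.

\begin{Th}[Csikv\'ari \cite{csi}] \label{old-stability} If a $d$--regular vertex-transitive bipartite graph $G$ contains an $\ell$-cycle, then
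$$\lambda_G(p)-\G_d(p)\geq \int_0^p\left(\frac{\min(x,(1-x)^2)}{4d}\right)^{\ell}dx.$$
\end{Th}

A \emph{fractional cycle packing} of $G$ assigns a weight $\omega(C)\geq 0$ to each cycle $C$ so that the cycles through any edge have total weight at most $1$. The following theorem needs no symmetry.

\begin{Th} \label{stability} Let $G$ be a $d$--regular bipartite graph, where $d\geq 3$, and let $\omega$ be a fractional cycle packing of $G$. Then for $0\leq p\leq 1$ we have
$$\lambda_G(p)-\G_d(p)\geq \frac{1}{14\,v(G)}\sum_C\omega(C)\left(\frac{p}{d-p}\right)^{|C|}.$$
\end{Th}

\begin{Cor} \label{stability-cor} Let $d\geq 3$.\\
(a) If a $d$--regular vertex-transitive bipartite graph $G$ contains an $\ell$-cycle, then
$$\lambda_G(p)-\G_d(p)\geq \frac{1}{14\ell}\left(\frac{p}{d-p}\right)^{\ell}.$$
(b) If $(G_i)$ is any sequence of $d$--regular bipartite graphs with $\ln\prm(G_i)/v(G_i)\to\G_d(1)$, then for every $\ell$ the number of $\ell$-cycles of $G_i$ is $o(v(G_i))$.
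\end{Th>
\end{Cor}

Part (a) improves Theorem~\ref{old-stability} by a factor of at least $4^{\ell}/14$. It is optimal up to an absolute constant for all $d$, $p$ and $\ell\geq 10$, see Proposition~\ref{sharp-cycles}. Part (b) is the converse of a theorem of M. Ab\'ert, P. Csikv\'ari, P. E. Frenkel and G. Kun \cite{ACFK}. Together they show that Schrijver's bound is asymptotically attained exactly by the sequences converging to the $d$--regular tree.

For general permanents, N. Anari \cite{ana} and I. Narang and W. Perkins \cite{NP} recently used nearly isolated $4$-cycles to improve the Bethe lower bound, and D. Dong and V. Jain \cite{DJ} bounded its error from above in terms of the girth.

\subsection{Convergence of matching entropies.}
The quantity $\ln\prm(G_i)/v(G_i)$ may diverge along a Benjamini--Schramm convergent sequence, even if the graphs are $d$--regular and bipartite \cite{ACFK}. It does converge for regular bipartite graphs which have essentially large girth \cite{ACFK} or are expanders \cite{GK,ACFK}. For toroidal quotients of periodic planar bipartite graphs, the limit was computed by R. Kenyon, A. Okounkov and S. Sheffield \cite{KOS}. A. M\'esz\'aros \cite{mes} proved the convergence of $\ln\mm(G_i)/v(G_i)$ for trees. The result closest to ours is the following.

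\begin{Th}[Csikv\'ari \cite{csi}] The sequence $\ln\prm(G_i)/v(G_i)$ converges whenever $(G_i)$ is a Benjamini--Schramm convergent sequence of $d$--regular vertex-transitive bipartite graphs.
\end{Th}

Its proof uses that all paths between two adjacent vertices have odd length. We show that this is not needed, and that much less symmetry suffices. A \emph{vertex orbit} of $G$ is an orbit of its automorphism group on $V(G)$.

\begin{Th} \label{convergence} Let $(G_i)$ be a sequence of graphs with bounded degrees and a bounded number of vertex orbits. Assume that it Benjamini--Schramm converges to $L$, and let $\rho_L$ be the matching measure of $L$. Then
$$\lim_{i\to\infty}\frac{\ln \mm(G_i)}{v(G_i)}=\int_{x\neq 0}\ln|x|\, d\rho_L(x).$$
In particular, if every $G_i$ has a perfect matching, then $\ln\prm(G_i)/v(G_i)$ converges.
\end{Th}

The theorem covers all vertex-transitive graphs, the Galois covers of any fixed graph, and the toroidal quotients of any periodic lattice in any dimension. The bound on the number of orbits cannot be replaced by any function of $v(G_i)$ tending to infinity, see Proposition~\ref{sharp-orbits}.

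As in \cite{csi}, convergence comes from an estimate of the small zeros of the matching polynomial. Let $m_j(G)$ be the number of matchings of size $j$, let $\nu=\nu(G)$ be the largest size of a matching, and write
$$M(G,t)=\sum_{j=0}^{\nu}m_j(G)t^j=\prod_{j=1}^{\nu}(1+\gamma_j(G)t),\qquad 0<\gamma_1(G)\leq\dots\leq\gamma_{\nu}(G).$$

\begin{Th} \label{zeros} Let $G$ have at most $k$ vertex orbits and degrees at most $d$, where $d\geq 2$. Then for $1\leq j\leq\nu(G)$ we have
$$\gamma_j(G)\geq \left(\frac{j}{12d\cdot v(G)}\right)^{11^{k+1}}.$$
\end{Th}

For large $k$ the exponent cannot be lowered to $2^{k/3}/k$, again by Proposition~\ref{sharp-orbits}. For one orbit we have a better bound, which does not depend on the degree.

\begin{Th} \label{transitive} If $G$ is vertex-transitive, then for $1\leq j\leq\nu(G)$ we have
$$\gamma_j(G)\geq \frac16\left(\frac{j}{v(G)}\right)^3.$$
\end{Th}

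For bipartite vertex-transitive graphs the optimal exponent is $2$ \cite{csi}, and we do not know whether $3$ can be replaced by $2$ in general. For $j=1$ and graphs with a perfect matching, a bound of the above order follows from the work of C. Kenyon, D. Randall and A. Sinclair \cite{KRS}, who credit the argument to M. Jerrum.

The proof of Theorem~\ref{zeros} is a quantitative form of the Gallai--Edmonds structure theorem \cite{LP}. A qualitative form for the zero temperature monomer-dimer model on infinite graphs is due to F. Bencs and A. M\'esz\'aros \cite{BM}. Our basic tool, Lemma~\ref{lipschitz}, uses the path switching of \cite{KRS}. It is a monomer-dimer analogue of the hole relocation lemma of \cite{OAI}, where a hole is moved along a path and a normalization makes the errors additive.
\bigskip

The paper is organized as follows. Section~\ref{prelim} contains the notation and the results that we quote. Theorems~\ref{convergence}, \ref{zeros} and \ref{transitive} are proved in Section~\ref{main}. Theorem~\ref{stability} and its corollary are proved in Section~\ref{cycles}. In Section~\ref{examples} we construct the graphs showing sharpness.

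\section{Preliminaries and notation} \label{prelim}

Throughout, $N=v(G)$. Given $z>0$ and positive edge weights $w_e$, let
$$Z(G)=\sum_M w(M)z^{N-2|M|},\qquad [S]=\frac{Z(G-S)}{Z(G)}\quad (S\subseteq V(G)).$$
Here $M$ runs over the matchings of $G$, and $w(H)$ is the product of the weights of the edges of $H$. We write $[uv]$ for $[\{u,v\}]$ and $[P]$ for $[V(P)]$. For an edge $e=uv$ we put
$$h_e=w_e[u][v].$$
Probabilities refer to the random matching $M$ chosen proportionally to its term in $Z(G)$. All vertices of $S$ are uncovered with probability $z^{|S|}[S]$, and an edge $e$ belongs to $M$ with probability $w_e[e]$. Let $\pi_u=z[u]$ be the probability that $u$ is uncovered.

We need two results of O. J. Heilmann and E. H. Lieb \cite{HL}. The first is that the numbers $\gamma_j(G)$ are real and positive, and are bounded in terms of the largest degree. If all weights are $1$, then $Z(G)=z^{N-2\nu}\prod_j(z^2+\gamma_j)$. Taking the logarithmic derivative, we get
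\begin{equation} \label{count}
\sum_u\pi_u-(N-2\nu)=\sum_{j=1}^{\nu}\frac{2z^2}{z^2+\gamma_j}\geq |\{j : \gamma_j\leq z^2\}|.
\end{equation}
The second is the identity
\begin{equation} \label{HL}
[uv]-[u][v]=\sum_{P}(-1)^{|P|}w(P)[P]^2\qquad (u\neq v),
\end{equation}
where $P$ runs over the paths from $u$ to $v$, and $|P|$ is the number of vertices of $P$.

The \emph{matching measure} $\rho_G$ is the uniform distribution on the $N$ zeros of the matching polynomial $x^{N-2\nu}\prod_j(x^2-\gamma_j)$. A sequence of bounded degree graphs is \emph{Benjamini--Schramm convergent} if for every $R$ the distribution of the rooted $R$-ball around a uniform random vertex converges. The limit is a random rooted graph $L$.

\begin{Th}[\cite{ACFK}] \label{wc} If a bounded degree sequence $(G_i)$ Benjamini--Schramm converges to $L$, then $\rho_{G_i}$ converges weakly to a measure $\rho_L$, and $2\nu(G_i)/v(G_i)\to 1-\rho_L(\{0\})$.
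\end{Th}

If $G$ has a perfect matching, then its \emph{entropy function} is
\begin{equation} \label{lambda}
\lambda_G(p)=\inf_{t>0}\left(\frac{\ln M(G,t)}{v(G)}-\frac p2\ln t\right)\qquad (0\leq p\leq 1).
\end{equation}
This agrees with the definition in \cite{csi}. The function is continuous on $[0,1]$, and $\lambda_G(1)=\ln\prm(G)/v(G)$.

\section{Maximum matchings of graphs with few orbits} \label{main}

In this section all edge weights are $1$, and the degrees are at most $d$, where $d\geq 2$.

\subsection{Moving a monomer.}
Give each edge $e$ the length $1/h_e$, and let $\delta$ be the resulting shortest path metric. For $S\subseteq V(G)$ put
$$\phi(S)=[S]+\sum_{s\in S}[s][S-s].$$

\begin{Lemma} \label{lipschitz} Let $S\subseteq V(G)$. If $xy$ is an edge with $x,y\notin S$, then
\begin{equation} \label{switch}
[x][S+y]\leq [y][S+x]+\phi(S).
\end{equation}
Consequently, for every $y\notin S$ and $s\in S$ we have $[S+y]\leq [y]\,\phi(S)\,\delta(y,s)$.
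\end{Lemma}

\begin{proof} Let $M$ be a matching of $G-x$ and let $M'$ be a matching of $G-(S+y)$. The component of $x$ in $M\cup M'$ is a path $P$ starting at $x$, possibly a single vertex. Exchanging $M$ and $M'$ along $P$ gives a pair $(M_1,M_1')$. This operation is injective and preserves the total number of edges.

A vertex of $S+y$ can lie on $P$ only as its other end. If $s$ is such an end, then $M_1$ misses $s$ and $M_1'$ misses $S+x+y-s$. If there is no such end, then $M_1'$ misses $S+x+y$. Hence
$$[x][S+y]\leq [y][S+x]+[S+x+y]+\sum_{s\in S}[s][S+x+y-s].$$
By adding the edge $xy$ to a matching we see that
\begin{equation} \label{add}
[T+x+y]\leq [T]\qquad\text{whenever } x,y\notin T.
\end{equation}
This proves \eqref{switch}.

Now let $f(y)=[S+y]/[y]$ for $y\notin S$, and let $f=0$ on $S$. We claim that $f(y)\leq f(x)+\phi(S)/h_{xy}$ for every edge $xy$. This is trivial if $y\in S$, and it is \eqref{switch} if $x,y\notin S$. If $x\in S$ and $y\notin S$, then \eqref{add} gives $[x][S+y]\leq[x][S-x]\leq\phi(S)$. We finish by summing along a shortest path from $s$ to $y$.
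\end{proof}

\begin{Lemma} \label{pairs} (a) Two distinct vertices $u,v$ are both uncovered with probability at most $2\pi_u\pi_v\delta(u,v)$.\\
(b) Given that $o$ is uncovered, the edge $e=uv$ belongs to $M$ with probability at most $(1+2h_e)\delta(o,u)$.\\
(c) Let $e=uv$ and $e'=u'v'$ be distinct edges, and let $\Delta=\delta(u,u')$. Then both edges belong to $M$ with probability at most $4\Delta(h_e+h_{e'}+\Delta h_eh_{e'})$.\\
(d) If the $\delta$-diameter of a vertex set $X$ is at most $1/4$, then $\sum_{u\in X}\pi_u\leq 2$.
\end{Lemma}

\begin{proof} We have $\phi(\{u\})=2[u]$, so Lemma~\ref{lipschitz} gives $[uv]\leq 2[u][v]\delta(u,v)$. This is (a). For (b) we may assume that $o\notin e$. Then the probability is $[ouv]/[o]$, and $\phi(\{u,v\})\leq 1+2h_e$.

For (c) we may assume that the edges are disjoint. Let $S=\{u,v,v'\}$. By \eqref{add} and (a),
$$\phi(S)=[uvv']+[v'][uv]+[u][vv']+[v][uv']\leq 2[v']+2[u][v][v']\bigl(\delta(v,v')+\delta(u,v')\bigr).$$
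The two distances add up to at most $2\Delta+1/h_e+2/h_{e'}$. Hence $[u']\phi(S)\leq 4(h_e+h_{e'}+\Delta h_eh_{e'})$, and we apply Lemma~\ref{lipschitz} with $y=u'$.

For (d) let $Y$ be the number of uncovered vertices in $X$, and let $\mu=\E Y$. By (a) we have $\mu^2-\mu\leq\E Y(Y-1)\leq\mu^2/2$.
\end{proof}

Part (a) already settles the case of one orbit.

\begin{proof}[Proof of Theorem~\ref{transitive}] All components of $G$ are isomorphic, so we may assume that $G$ is connected. Let $z^2=\gamma_j$. Since $[u]$ does not depend on $u$, Lemma~\ref{pairs}(a) shows that $u$ and $v$ are both uncovered with probability at most $2z^2\operatorname{dist}(u,v)$, where $\operatorname{dist}$ is the graph distance.

Let $X$ be a connected set of $s$ vertices, and let $Y$ be the number of its uncovered vertices. Among connected graphs on $s$ vertices, the sum of the distances over ordered pairs is largest for the path, where it is $(s^3-s)/3$. Thus
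$$\E Y(Y-1)\leq \tfrac23\gamma_js^3.$$
If $j=1$, take $X=V(G)$. Then $Y\equiv N-2\nu \pmod 2$, so $Y(Y-1)\geq Y-(N-2\nu)$. The expectation of the right hand side is at least $1$ by \eqref{count}, so $\gamma_1\geq 3/(2N^3)$.

If $j\geq 2$, take $s=\lceil 2N/j\rceil$. Then $s\leq N$, and $s\leq 5N/(2j)$ because $j\leq N/2$. By \eqref{count} every $\pi_u$ is at least $j/N$, so $\E Y\geq 2$ and $\E Y(Y-1)\geq 2$. Therefore $\gamma_j\geq 3/s^3\geq\frac16(j/N)^3$.
\end{proof}

\subsection{A quantitative Gallai--Edmonds theorem.}
The next lemma says that a set of small diameter behaves like a factor-critical graph.

\begin{Lemma} \label{blossom} Let $B$ be a vertex set of $\delta$-diameter at most $\Delta$, and let $F$ be a set of edges inside $B$. Assume that $h_e\leq H$ for every edge $e\notin F$ which meets $B$. Let $o\in B$. Given that $o$ is uncovered, the probability that $M\cap F$ is not a perfect matching of $B-o$ is at most $2d|B|\Delta(1+H)$.
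\end{Lemma}

\begin{proof} Let $u\in B-o$. By Lemma~\ref{pairs}(a) and (b), the conditional probability that $u$ is uncovered, or is covered by an edge outside $F$, is at most $2\Delta+d(1+2H)\Delta\leq 2d\Delta(1+H)$.
\end{proof}

\begin{Prop} \label{GE} Let $K\geq 12d$ be an integer, and let $z\leq K^{-5}$. Assume that no quotient of two elements of $\{1\}\cup\{\pi_u : u\in V(G)\}$ lies in the open interval $(K,K^{10})$. Then
$$\sum_u\pi_u\leq N-2\nu+\frac{N}{K^2}.$$
\end{Prop}

\begin{proof} Let $D=\{u : \pi_u\geq 1/K\}$, and let $A$ be the set of vertices outside $D$ with a neighbor in $D$. By the assumption, $\pi_u\leq K^{-10}$ for $u\notin D$. Recall that $h_{uv}=\pi_u\pi_v/z^2$. We will use twice that, by Lemma~\ref{pairs}(d), a set of diameter at most $1/4$ contains at most $2K$ vertices of $D$.
\medskip

\noindent\emph{Step 1. The components of $G[D]$.} Let $C$ be such a component. Its edges have length at most $K^2z^2$. A connected subset of $C$ with $2K+1$ vertices would have diameter at most $2K^3z^2\leq 1/4$, so $|C|\leq 2K$. Hence $C$ has diameter at most $\Delta_0=2K^3z^2$, and the edges leaving $C$ satisfy $h_e\leq H_0=K^{-10}z^{-2}$. Note that
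$$\Delta_0\leq \Delta_0H_0=2K^{-7}.$$
Apply Lemma~\ref{blossom} with $F=E(G[C])$. Its bound is at most $16dK^{-6}<1$, so $C-o$ has a perfect matching for $o\in C$. In particular, $|C|$ is odd.

Let $Y_C$ be the number of uncovered vertices of $C$ plus the number of edges of $M$ leaving $C$. Then $Y_C$ is odd. It is a sum of at most $2K(d+1)\leq K^2/4$ indicator variables. By Lemma~\ref{pairs}(a)--(c), any two of them equal $1$ simultaneously with probability at most $17K^{-7}$. Therefore
\begin{equation} \label{one}
\mathbb{P}(Y_C\neq 1)\leq\E(Y_C-1)\leq\E\binom{Y_C}{2}\leq K^{-3}.
\end{equation}

\noindent\emph{Step 2. We have $\pi_v\leq K^6z^2$ for every $v\in A$.} Let $v_0\in A$ maximize $\pi_v$, put $\sigma=\pi_{v_0}$, and suppose that $\sigma>K^6z^2$. Let $A'=\{v\in A : \pi_v\geq\sigma/K\}$. By the assumption, $\pi_v\leq\sigma K^{-10}$ for $v\in A\setminus A'$.

Consider the graph formed by the edges of $G$ inside $D$ and those between $D$ and $A'$. Let $(B,F)$ be its component containing $v_0$. Every edge of $F$ has length at most $K^2z^2/\sigma$, and no edge of $F$ joins two vertices of $A'$. Put
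$$\Delta=4K^3z^2/\sigma<4K^{-3}.$$
If $|B\cap D|>2K$, then we can choose $2K+1$ vertices of $B\cap D$ so that each one after the first is within two edges of $F$ from an earlier one. They form a set of diameter at most $\Delta\leq 1/4$, which is impossible. So $|B\cap D|\leq 2K$ and $|B|\leq 2K(d+1)\leq 3dK$. A path in $(B,F)$ has at most $4K$ edges, so $B$ has diameter at most $\Delta$.

An edge outside $F$ which meets $B$ either joins $D$ to $A\setminus A'$, or joins $A'$ to a vertex outside $D$. In both cases $h_e\leq H=\sigma K^{-10}z^{-2}$, and $\Delta H=4K^{-7}$. Thus the bound of Lemma~\ref{blossom} is at most
$$2d\cdot 3dK\cdot 8K^{-3}\leq 1/3.$$

Let $a=|B\cap A'|$, and let $b$ be the number of components of $G[D]$ contained in $B$. First take $o=v_0$. We see that $F$ contains a perfect matching of $B-v_0$. Each of the $b$ components is odd, so it sends an edge of this matching to $(B\cap A')-v_0$. Hence $b\leq a-1$.

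Next take $o\in B\cap D$, and condition on the event that $o$ is uncovered. This event has probability at least $1/K$. So by \eqref{one}, the conditional probability that $Y_C\neq 1$ for some $C\subseteq B$ is at most $K\cdot 2K\cdot K^{-3}<2/3$. Hence there is a matching which misses $o$, matches all $a$ vertices of $B\cap A'$ into $B\cap D$, and has $Y_C=1$ for all $C\subseteq B$. This gives $a+1\leq\sum_{C\subseteq B}Y_C=b$, a contradiction.
\medskip

\noindent\emph{Step 3. Counting.} Let $v\in A$, and let $u\in D$ and $y\notin D$ be neighbors of $v$. Apply \eqref{switch} to the edge $uv$ and the set $S=\{y\}$. Since $z[uy]\leq[y]$, we get
$$[u][vy]\leq[v][uy]+2[y]\leq [y]\left(\frac{\pi_v}{z^2}+2\right).$$
By Step 2, the edge $vy$ belongs to $M$ with probability
$$[vy]\leq \frac{\pi_y}{\pi_u}(K^6+2)\leq 2K^{-3}.$$
So $v$ is matched into $D$ with probability at least $1-K^{-10}-2dK^{-3}$.

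The number of uncovered vertices in $D$ equals $\sum_CY_C$ minus the number of vertices of $A$ matched into $D$. Let $c$ be the number of components of $G[D]$. Using \eqref{one}, and adding the vertices outside $D$, we obtain
$$\sum_u\pi_u\leq c-|A|+N\bigl(K^{-3}+2dK^{-3}+2K^{-10}\bigr)\leq c-|A|+\frac{N}{K^2}.$$
The components of $G[D]$ are odd components of $G-A$. Hence every matching misses at least $c-|A|$ vertices, that is, $c-|A|\leq N-2\nu$.
\end{proof}

\subsection{Zeros and convergence.}
Symmetry is used only to find a suitable $K$.

\begin{proof}[Proof of Theorem~\ref{zeros}] Let $K_0=\lfloor 12dN/j\rfloor$ and $z=K_0^{-5\cdot 11^k}$. The set $\{1\}\cup\{\pi_u : u\in V(G)\}$ has at most $k+1$ elements. List them in decreasing order, and let $b_1\leq b_2\leq\dots$ be the quotients of consecutive elements, sorted by size. There are at most $k$ of them, and we continue the list with $\infty$.

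Let $i\geq 0$ be the least index with $b_{i+1}\geq K_0^{10\cdot 11^i}$, and put $K=K_0^{11^i}$. Then $i\leq k$, so $z\leq K^{-5}$. Moreover,
$$b_1\cdots b_i\leq K_0^{10(1+11+\dots+11^{i-1})}\leq K.$$
Any quotient greater than $1$ of two elements of the set is a product of some of the $b$'s. So it is either at most $K$ or at least $K^{10}$, and Proposition~\ref{GE} applies. By \eqref{count}, at most $N/K^2<j$ of the numbers $\gamma_1,\dots,\gamma_\nu$ lie in $(0,z^2]$. Hence
$$\gamma_j>K_0^{-10\cdot 11^k}\geq\left(\frac{j}{12dN}\right)^{11^{k+1}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convergence}] Let $d$ and $k$ bound the degrees and the numbers of orbits, and let $\beta=11^{k+1}$. Since $\mm(G)=\prod_j\gamma_j(G)$, Theorem~\ref{zeros} shows that for $G=G_i$ and $t>0$,
\begin{align*}
0\leq\frac{\ln M(G,t)-\nu\ln t}{N}-\frac{\ln\mm(G)}{N}&=\frac1N\sum_{j=1}^{\nu}\ln\left(1+\frac{1}{t\gamma_j}\right)\\
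&\leq\int_0^1\ln\left(1+\frac1t\left(\frac{12d}{x}\right)^{\beta}\right)dx.
\end{align*}
The last integral does not depend on $i$, and it tends to $0$ as $t\to\infty$ by dominated convergence. On the other hand, $\ln M(G,t)/N=\frac12\int\ln(1+tx^2)\,d\rho_G(x)$. So for fixed $t$, Theorem~\ref{wc} gives
$$\lim_{i\to\infty}\frac{\ln M(G_i,t)-\nu(G_i)\ln t}{v(G_i)}=\frac12\int_{x\neq 0}\ln\left(x^2+\frac1t\right)d\rho_L(x).$$
We finish by letting $t\to\infty$ and using monotone convergence.
\end{proof}

\section{Short cycles and Gurvits's theorem} \label{cycles}

In this section $G$ is a $d$--regular bipartite graph, $d\geq 3$, and $z=1$. For $0<p<1$ put
$$q=\frac pd,\qquad r=\frac{q}{1-q}=\frac{p}{d-p}.$$
Note that $r\leq 1/2$ and $q\geq\frac23r$.

Like \cite{csi}, we differentiate the gap and use \eqref{HL}. Instead of assuming symmetry, we choose the edge weights so that all edges have the same probability. The constant vector $q$ is an interior point of the matching polytope of $G$, since this polytope is given by the non-negativity and degree constraints \cite{LP}. By the standard theory of exponential families \cite[Chapter 3]{WJ}, the minimum
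$$\Phi(p)=\min_{w}\Bigl(\ln Z(G)-q\sum_e\ln w_e\Bigr)$$
is attained at a unique positive weight vector $w$, which depends smoothly on $p$. With these weights every edge belongs to $M$ with probability $q$, and $\Phi(p)\geq 0$ is the entropy of $M$. We use these weights from now on. Thus
$$w_e[e]=q,\qquad [u]=1-p,\qquad h_e=w_e(1-p)^2.$$

For a path $P$ with at least one edge let
$$\varepsilon(P)=\sum_{C\supseteq P}w(C)[C]^2,$$
where $C$ runs over the cycles containing $P$. Apply \eqref{HL} to the ends of an edge $e$ and multiply by $w_e$. All signs are positive, and the path $e$ contributes $q^2$. Hence
\begin{equation} \label{edge}
h_e=q(1-q)-\varepsilon(e),\qquad\text{and so}\qquad \frac{q^2}{h_e}\geq r.
\end{equation}

\begin{Lemma} \label{cycle-lemma} For every cycle $C$ of length $\ell$ we have $\sum_{e\in C}\varepsilon(e)\geq \ell r^{\ell}/14$.
\end{Lemma}

\begin{proof} Let $Q$ be a path with at least three vertices. Let $Q'$ and $Q''$ be obtained from $Q$ by deleting one or the other end, and let $Q^{\circ}$ be obtained by deleting both. Put
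$$\kappa(Q)=\frac{[Q][Q^{\circ}]}{[Q'][Q'']}.$$
Apply \eqref{HL} to the ends of $Q$ in the graph $G-Q^{\circ}$. The paths between them correspond to the cycles of $G$ containing $Q$, and they all have the parity of $Q$. We get
\begin{equation} \label{kappa}
\kappa(Q)=1+\frac{(-1)^{|Q|}\varepsilon(Q)}{w(Q)[Q'][Q'']}.
\end{equation}
For a path $P$ with $|P|\geq 2$, let $\Pi(P)$ be the product of $\kappa(Q)$ over all subpaths $Q\subseteq P$ with $|Q|\geq 3$. This product telescopes, and gives
\begin{equation} \label{telescope}
[P]=\Pi(P)\,\frac{\prod_{e\in E(P)}[e]}{\prod_{v\in V(P^{\circ})}[v]}.
\end{equation}
From \eqref{telescope} and \eqref{edge} we obtain
\begin{equation} \label{denominator}
w(Q)[Q'][Q'']=\Pi(Q')\Pi(Q'')\,q^2\prod_{e\in E(Q^{\circ})}\frac{q^2}{h_e}\geq\frac49\,\Pi(Q')\Pi(Q'')\,r^{|Q|-1}.
\end{equation}

Suppose that the lemma fails for $C$. For each $j$ with $2\leq j\leq\ell$, the cycle has $\ell$ subpaths $Q$ with $j$ vertices. Each satisfies $\varepsilon(Q)\leq\varepsilon(e)$, where $e$ is its first edge in a fixed orientation of $C$. So the sum of $\varepsilon(Q)$ over these paths is less than $\ell r^{\ell}/14$. Each of them lies in $\ell-j+1$ of the $\ell$ paths $C-e$, and this number is even if $j$ is odd. By averaging, there is a path $P_0=C-e_0$ such that
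\begin{equation} \label{average}
\sum_{\substack{Q\subseteq P_0\\ |Q|\geq 3\text{ odd}}}\frac{\varepsilon(Q)}{r^{|Q|-1}}\leq\frac1{14}\sum_{i\geq 1}2i\,r^{2i}\leq\frac1{14}\cdot\frac89=\frac{4}{63}.
\end{equation}

We claim that $\Pi(P)\geq 2/3$ for every subpath $P\subseteq P_0$ with $|P|\geq 2$. This is clear for edges, and we use induction on $|P|$. Let $Q\subseteq P$. If $|Q|$ is even, then $\kappa(Q)\geq 1$ by \eqref{kappa}. If $|Q|$ is odd, then \eqref{kappa}, \eqref{denominator} and the induction hypothesis for $Q'$ and $Q''$ give
$$\kappa(Q)\geq 1-\frac{81}{16}\cdot\frac{\varepsilon(Q)}{r^{|Q|-1}}.$$
By \eqref{average} we get $\Pi(P)\geq 1-\frac{81}{16}\cdot\frac4{63}>\frac23$, as claimed.

Since $\ell\geq 4$, we have $\varepsilon(e_0)\leq\ell r^{\ell}/14\leq r/28$. Hence $h_{e_0}\geq\frac49r-\frac1{28}r\geq\frac25r$. Now \eqref{telescope} yields
$$w(C)[C]^2=\Pi(P_0)^2\,h_{e_0}\prod_{e\in E(P_0)}\frac{q^2}{h_e}\geq\frac49\cdot\frac25\,r^{\ell}>\frac{r^{\ell}}{14}.$$
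But $\varepsilon(e)\geq w(C)[C]^2$ for every edge $e$ of $C$, which contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}] Restricting the minimum in $\Phi(p)$ to constant weights gives $N\lambda_G(p)$, by \eqref{lambda}. So it is enough to bound the function
$$\tilde g(p)=\frac{\Phi(p)}{N}-\G_d(p)\leq\lambda_G(p)-\G_d(p).$$
We have
$$\Phi'(p)=-\frac1d\sum_e\ln w_e,\qquad \G_d'(p)=-\frac12\ln\frac{q(1-q)}{(1-p)^2},\qquad \frac{d}{dp}r^{\ell}=\frac{\ell r^{\ell}}{p(1-q)}.$$
As $G$ has $dN/2$ edges, \eqref{edge} and Lemma~\ref{cycle-lemma} give
\begin{align*}
\tilde g'(p)&=\frac{1}{dN}\sum_e\ln\frac{q(1-q)}{h_e}\geq\frac{1}{Np(1-q)}\sum_e\varepsilon(e)\\
&\geq\frac{1}{Np(1-q)}\sum_C\omega(C)\sum_{e\in C}\varepsilon(e)\geq\frac{1}{14N}\sum_C\omega(C)\frac{d}{dp}r^{|C|}.
\end{align*}
Since $\Phi\geq 0$ and $\G_d(p)\to 0$ as $p\to 0$, integration proves the theorem for $0<p<1$. The endpoints follow by continuity.
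\end{proof}

\begin{proof}[Proof of Corollary~\ref{stability-cor}] (a) Every vertex lies in the same number $b\geq 1$ of $\ell$-cycles. Giving each $\ell$-cycle the weight $1/b$, we get a fractional cycle packing of total weight $N/\ell$.

(b) An edge lies in at most $(d-1)^{\ell-2}$ cycles of length $\ell$. So we may give each of them the weight $(d-1)^{2-\ell}$, and apply Theorem~\ref{stability} with $p=1$.
\end{proof}

\section{Extremal and degenerate graphs} \label{examples}

We first show that Theorems~\ref{convergence} and \ref{zeros} have the right dependence on the number of orbits.

\begin{Prop} \label{sharp-orbits} (a) For every large $k$ there is a graph $G$ with at most $k$ vertex orbits and degrees at most $3$ such that $\gamma_1(G)<(36\,v(G))^{-2^{k/3}/k}$.\\
(b) Let $\varphi(N)\to\infty$. There is a Benjamini--Schramm convergent sequence $(G_i)$ of connected graphs with perfect matchings and degrees at most $4$, such that $G_i$ has at most $\varphi(v(G_i))$ vertex orbits and $\ln\prm(G_i)/v(G_i)$ diverges.
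\end{Prop}

\begin{proof} We define graphs $S_j$ with marked vertices $a_j$ and $b_j$. Let $S_0$ be a single vertex $a_0=b_0$. To get $S_{j+1}$, take two copies of $S_j$, with marked vertices $a',b'$ and $a'',b''$, and three new vertices $a_{j+1}$, $b_{j+1}$ and $x$. Add the edges $b'b''$ and $xa_{j+1}$, and the four edges between $\{x,b_{j+1}\}$ and $\{a',a''\}$.

By induction, $v(S_j)=2^{j+2}-3$, all degrees are at most $3$, and $a_j$ and $b_j$ have degree at most $1$ and $2$, respectively. The automorphisms fixing $a_j$ and $b_j$ have at most $3j+1$ orbits.

A perfect matching of $S_{j+1}-a_{j+1}$ matches $\{x,b_{j+1}\}$ to $\{a',a''\}$ in one of two ways, and by parity it avoids $b'b''$. A perfect matching of $S_{j+1}-b_{j+1}$ contains $xa_{j+1}$, and by parity it contains $b'b''$. Therefore
$$\alpha_j:=\prm(S_j-a_j)=2\alpha_{j-1}^2=2^{2^j-1},\qquad \prm(S_j-b_j)=1.$$

(a) Let $j=\lfloor(k-1)/3\rfloor$ and $n=v(S_j)$. Let $G$ consist of two copies of $S_j$ and an edge joining the two vertices $b_j$. It has at most $k$ orbits. We have $m_n(G)=1$ and $m_{n-1}(G)\geq\alpha_j^2$. Since $\sum_i1/\gamma_i=m_{n-1}(G)/m_n(G)$, we get
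$$\gamma_1(G)\leq n\alpha_j^{-2}\leq 2^{j+4-2^{j+1}}.$$
As $36\,v(G)\leq 2^{j+9}$ and $2^{k/3}/k\leq 2^{j+1}/(3j+1)$, the claim follows for large $k$.

(b) Take an even number $s_j\geq 4$ of copies of $S_j$. Let $A_j$ be obtained by adding a cycle through the vertices $a_j$, and let $B_j$ be obtained by adding a cycle through the vertices $b_j$. Both graphs have at most $3j+1$ orbits, which is at most $\varphi(v(A_j))$ if $s_j$ is large. By parity, $\prm(A_j)=2\alpha_j^{s_j}$ and $\prm(B_j)=2$. So the entropies tend to $(\ln 2)/4$ and to $0$, respectively.

For $j\geq i$, all but a fraction $2^{-i}$ of the vertices of $A_j$ and $B_j$ lie in disjoint copies of $S_i$. Each copy is attached to the rest of the graph only at its marked vertices. Hence for fixed $R$, the distributions of the $R$-balls in $A_j$ and $B_j$ are within $O(2^{-i})$ of that in $S_i$. Thus $A_1,B_1,A_2,B_2,\dots$ is Benjamini--Schramm convergent.
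\end{proof}

Finally, we show that only the constant can be improved in Theorem~\ref{stability} and Corollary~\ref{stability-cor}(a).

\begin{Prop} \label{sharp-cycles} Let $d\geq 3$, and let $\ell\geq 10$ be even. There are $d$--regular bipartite Cayley graphs $G_i$, each containing an $\ell$-cycle, such that for $0\leq p\leq 1$ we have
$$\limsup_{i\to\infty}\lambda_{G_i}(p)-\G_d(p)\leq\frac{28}{\ell}\left(\frac{p}{d-p}\right)^{\ell}.$$
\end{Prop}

\begin{proof} Let $L$ be the standard Cayley graph of the free product of $\mathbb{Z}_{\ell}$ and $d-2$ copies of $\mathbb{Z}_2$. Each vertex of $L$ lies on one $\ell$-cycle and on $d-2$ bridges. The group is residually finite. So we can take a decreasing sequence of finite index normal subgroups with trivial intersection, consisting of words of even length. The Cayley graphs $G_i$ of the quotients are bipartite and converge to $L$.

Define $\lambda_L$ by \eqref{lambda}, using $\lim_i\ln M(G_i,t)/v(G_i)$. Then $\limsup_i\lambda_{G_i}\leq\lambda_L$, so it is enough to bound the continuous function $g=\lambda_L-\G_d$.

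Take unit weights and $t=z^{-2}$. The quantity $[u]$ extends to infinite graphs of bounded degree, it is continuous in $z$ and under local convergence, and it satisfies $1/[u]_G=z+\sum_{v\sim u}[v]_{G-u}$, see \cite{BLS,BM}. Let $m=[u]_L$, and let $s=[v]_{L-u}$ for a bridge $uv$. In the recursion, each bridge adds $s$ to $z$ at its end. The $\ell$-cycle with parameter $2\sinh\theta$ has $Z=2\cosh\ell\theta$. Hence
$$\frac1m=\frac1s+s,\qquad m=\frac{\tanh\ell\theta}{2\cosh\theta},\qquad\text{where}\quad 2\sinh\theta=z+(d-2)s.$$
The infimum defining $\lambda_L(p)$ is attained at $t=z^{-2}$ for $p=1-zm$, and there $\lambda_L'(p)=\ln z$. Define $q$ and $r$ as in Section~\ref{cycles}, and put
$$x=\frac{1-\tanh\theta\tanh\ell\theta}{2},\qquad y=sm,\qquad\eta=\frac{1}{4\cosh^2\ell\theta}.$$
A direct substitution gives
$$2x+(d-2)y=p,\qquad y(1-y)=m^2,\qquad (x-y)(1-x-y)=\eta.$$
Since $1-x-y\geq x$, it follows that $y\leq q\leq x$ and $x-y\leq\eta/x$. Moreover, $x/(1-x)\geq\exp(-2\theta)$, so $\eta\leq(x/(1-x))^{\ell}$.

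In particular, $x/q\to 1$ as $z\to\infty$. Whenever $x\leq(1+1/\ell)q$, we have $x/(1-x)\leq(1+2/\ell)r$. Then
$$\eta\leq 7.4\,r^{\ell}\qquad\text{and}\qquad x-y\leq\frac{7.4\,r^{\ell}}{q}<\frac q{\ell},$$
where we used $\ell\geq 10$, $r\leq 1/2$ and $q\geq\frac23r$. So $x$ never equals $(1+1/\ell)q$, and by continuity these inequalities hold for all $z$. They imply $y\geq 0.9q$ and $1-x-y\geq 0.3$. Thus $q-y=\frac2d(x-y)\leq 50r^{\ell}/d$, and
$$g'(p)=\frac12\ln\frac{q(1-q)}{y(1-y)}\leq\frac{q-y}{2y}\leq\frac{28r^{\ell}}{p}\leq\frac{28}{\ell}\cdot\frac{d}{dp}r^{\ell}.$$
Since $g(0)=0$, the claim follows by integration.
\end{proof}

\end{document}
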